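\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{sthm}{Theorem}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Flexibility of surface groups]
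{A short proof of the flexibility criterion for surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Pansu determined which reductive representations of a surface group in a semisimple real algebraic group $G$ are flexible, when the genus is at least $2\dim(G)^2$. We give a short proof, in which their characteristic class computation is replaced by a few lines of linear algebra. Two appendices extend the criterion, and its application to Zariski density, to every genus at least $2$.

\medskip\noindent\textsc{R\'esum\'e}. Nous donnons une preuve courte du crit\`ere de flexibilit\'e de Kim et Pansu pour les groupes de surfaces, et nous l'\'etendons \`a tout genre au moins \'egal \`a $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus $g\geq 2$. Let $G$ be a real algebraic group\footnote{That is, an open subgroup of the group of real points of a linear algebraic group over $\br$. ``Connected'' refers to the Zariski topology.} which is either semisimple, or connected and reductive, and let $\fr$ be the center of its Lie algebra $\fg$. Counting generators and relations predicts that $\Hom(\Gamma,G)$ has dimension
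$$d=(2g-1)\dim G+\dim\fr .$$
Over the reals, the prediction can fail on entire components. The following terms, taken from \cite{KP}, describe the possible behaviours.

\begin{Def}
A homomorphism $\phi:\Gamma\to G$ is
\begin{itemize}
\item \emph{smooth} if the Zariski tangent space $Z^1(\Gamma,\fg)$ of $\Hom(\Gamma,G)$ at $\phi$ has dimension $d$;
\item \emph{flexible} if it has a neighborhood in which smooth homomorphisms are dense;
\item \emph{rigid} if it is not a limit of smooth homomorphisms.
\end{itemize}
We call $\phi$ \emph{reductive} if the Zariski closure of its image is reductive.
\end{Def}

The problem is to recognize the flexible homomorphisms.

\subsection{Earlier work}

The first rigid examples are cocompact lattices of $SU(1,1)$, viewed in $SU(n,1)$, $n\geq 2$ (W.~Goldman \cite{G}, D.~Toledo \cite{To}). They are \emph{maximal}: their Toledo invariant is as large as the Milnor--Wood inequality allows. M.~Burger, A.~Iozzi and A.~Wienhard \cite{BIW} showed that maximal representations always preserve a domain of tube type. This makes them rigid whenever the ambient Hermitian symmetric space is not of tube type.

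In the opposite direction, I.~Kim and P.~Pansu \cite{KP} found a necessary and sufficient condition for flexibility, valid for $g\geq 2\dim(G)^2$. They worked it out for rank one groups in \cite{KP} and for classical groups in \cite{KP2}. In both papers they suggest that the bound on the genus is unnecessary. We know of no other proof of their criterion.

\subsection{Results}

Let $G$ be semisimple, with Killing form $\langle\cdot,\cdot\rangle$, and let $\phi$ be reductive. The centralizer $\fz=\fg^\Gamma$ of $\phi(\Gamma)$ is the Lie algebra of a reductive algebraic subgroup. So it is an orthogonal sum
$$\fz=\fs\oplus\fc ,$$
where $\fs$ is semisimple, the center $\fc$ is diagonalizable on $\fg\otimes\bc$, and the Killing form of $\fg$ is nondegenerate on both summands. A \emph{root} is a nonzero weight $\lambda$ of $\fc$ in $\fg\otimes\bc$. Denote its weight space by $\fg_\lambda$, and put
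$$\fg_{\lambda,\br}=\fg\cap(\fg_\lambda+\fg_{-\lambda}+\fg_{\bar\lambda}+\fg_{-\bar\lambda}).$$
When $\lambda$ is pure imaginary, the formula
$$\langle[t,X],Y\rangle=\im\lambda(t)\,\omega_\lambda(X,Y),\qquad t\in\fc,$$
defines a $\Gamma$-invariant symplectic form $\omega_\lambda=-\omega_{-\lambda}$ on $\fg_{\lambda,\br}$. The resulting symplectic representation $\rho_\lambda$ has a Toledo invariant $T_\lambda$, which we normalize as the first Chern number of the flat symplectic bundle. Then $\rho_\lambda$ is maximal when $4|T_\lambda|=(2g-2)\dim\fg_{\lambda,\br}$.

\begin{Def}[\cite{KP}]
\label{balanced}
Let $P$ be the set of pure imaginary roots $\lambda$ with $\rho_\lambda$ maximal and $T_\lambda>0$. One calls $\fc$ \emph{balanced} if $0$ is an interior point of
$$\mathrm{conv}\{\im\lambda: \lambda\in P\}+\mathrm{span}\{\re\lambda,\im\lambda:\lambda\notin\pm P\}\subset\fc^* .$$
If $P$ is empty, the first summand is read as $\{0\}$.
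\end{Def}

Reversing a sign convention replaces $P$ by $-P$, which does not affect this condition.

\begin{sthm}
\label{main}
Let $G$ be semisimple, let $g\geq2$, and let $\phi:\Gamma\to G$ be reductive. The following are equivalent.
\begin{enumerate}
\item $\phi$ is flexible.
\item $\phi$ is not rigid.
\item The cup-square map $H^1(\Gamma,\fg)\to H^2(\Gamma,\fg)$ is onto.
\item $\fc$ is balanced.
\end{enumerate}
\end{sthm}

\begin{sthm}
\label{dichotomy}
Let $G$ be semisimple or connected reductive, and let $g\geq 2$. Every homomorphism $\Gamma\to G$ is flexible or rigid.
\end{sthm}

\begin{scor}
\label{tube}
Under the same hypotheses, let $H$ be the Zariski closure of the image of $\phi:\Gamma\to G$. If $\phi$ is not flexible, then $H$ acts transitively by isometries on a Hermitian symmetric space of tube type, and the induced action of $\Gamma$ is maximal. If $\phi$ is flexible and $G$ is connected, then Zariski dense homomorphisms are dense near $\phi$.
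\end{scor}

For $g\geq 2\dim(G)^2$, these statements are due to Kim and Pansu. The equivalence of (1) and (4) is their main result, Theorem 3 of \cite{KP}. The other two statements are their Theorem 2 and Corollary 4, together with the dimension count of their Section 2. (Numbers refer to the arXiv version.)

\subsection{Tools}

The proof of Theorem \ref{main} quotes two theorems, both of which are also used in \cite{KP}: the quadratic model of Goldman, Millson and Simpson, and W.~Meyer's signature formula. The plan, which goes back to \cite{G} and \cite{KP}, is to study the zeros of the cup-square map, separating its components along $\fc$ and $\fs$. Our treatment of the $\fc$-component is a condensed form of Section 4 of \cite{KP}.

The simplification is in the $\fs$-component. Kim and Pansu move along the quadratic cone in a direction that they obtain from the nonvanishing of an Euler class on a Grassmannian. We use instead that the relevant part of the cup-square is $\sum[x_i,y_i]$, which is \emph{linear} in $y$ when $x$ is fixed. Moving $y$ alone, an infinitesimal analogue of bending \cite{JM}, is enough to reach a point where this map is a submersion. The implicit function theorem then decouples the two components.

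In addition, condition (3) makes the necessity of balance immediate. So there is no need to treat compact or amenable representations first, or to deform $\phi$ until its centralizer is abelian.

\subsection{Organization of the paper}

Section \ref{second} turns flexibility into a question on a quadratic map. Sections \ref{center} and \ref{levi} deal with $\fc$ and $\fs$, and complete the proof of Theorem \ref{main} for $g\geq 2\dim G$. This range contains that of \cite{KP}. Section \ref{general} derives Theorem \ref{dichotomy} and Corollary \ref{tube}. The appendices serve to reach all genera: the first proves Lemma \ref{brackets} for $g\geq2$, and the second compares smoothness with Zariski density.

\section{First and second order calculations}
\label{second}

\subsection{Smooth homomorphisms}

Let $V\neq0$ be a finite dimensional $\Gamma$-module. Its cohomology has Euler characteristic $(2-2g)\dim V<0$, so $H^1(\Gamma,V)\neq0$. Suppose that $V$ carries an invariant nondegenerate symmetric form. By Poincar\'e duality, the cup-product pairing on $H^1(\Gamma,V)$ is nondegenerate and $H^2(\Gamma,V)$ is dual to $V^\Gamma$. Hence
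\begin{equation}
\label{euler}
\begin{aligned}
\dim H^1(\Gamma,V)&=(2g-2)\dim V+2\dim V^\Gamma,\\
\dim Z^1(\Gamma,V)&=(2g-1)\dim V+\dim V^\Gamma .
\end{aligned}
\end{equation}
In particular, a homomorphism is smooth if and only if $\fg^\Gamma=\fr$.

\subsection{The quadratic model}

From here to the end of Section \ref{levi}, $G$ is semisimple and $\phi$ is reductive. We use the Killing form to identify $H^2(\Gamma,\fg)$ with $\fz$, and $\fc$ with $\fc^*$. The cup-square $u\mapsto[u\smile u]$ becomes a quadratic map $Q:H^1(\Gamma,\fg)\to\fz$, given by
\begin{equation}
\label{Q}
\langle t,Q(u)\rangle=\int_\Sigma\langle[t,u]\smile u\rangle,\qquad t\in\fz .
\end{equation}
We write $Q=Q^\fs+Q^\fc$ according to $\fz=\fs\oplus\fc$.

\begin{thm}[Goldman--Millson \cite{GM}, Simpson {\cite[Corollary 2.4]{S}}]
\label{gms}
The analytic germ of $\Hom(\Gamma,G)$ at $\phi$ is isomorphic to the germ at $0$ of the cone defined in $Z^1(\Gamma,\fg)$ by the equation $[u\smile u]=0$ in $H^2(\Gamma,\fg)$.
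\end{thm}

A \emph{regular zero} of a map is a zero at which it is a submersion.

\begin{co}
\label{model}
$\phi$ is not rigid if and only if $Q$ has a regular zero. It is flexible if and only if regular zeros are dense in $Q^{-1}(0)$.
\end{co}

\begin{proof}
The isomorphism preserves Zariski tangent spaces. By \eqref{euler}, the tangent space of the cone at $u$ has dimension $d+\dim\fz-\mathrm{rank}(d_uQ)$. So smooth homomorphisms correspond to cocycles whose class is a regular zero. Since $Q$ is homogeneous, it makes no difference whether one looks near $0$ or on the whole cone.
\end{proof}

\begin{lemma}
\label{onto}
A quadratic map which has a regular zero takes every value at some point where it is a submersion.
\end{lemma}

\begin{proof}
All small values are taken near the regular zero. Rescale.
\end{proof}

\section{The center of the centralizer}
\label{center}

\subsection{One root at a time}

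Choose a set $\Lambda\supset P$ containing one root from each family $\{\pm\lambda,\pm\bar\lambda\}$. Let $\fg_0$ be the centralizer of $\fc$ in $\fg$. The decomposition $\fg=\fg_0\oplus\bigoplus_{\lambda\in\Lambda}\fg_{\lambda,\br}$ is orthogonal, and stable under $\Gamma$ and $\ad\fc$. Put $W_\lambda=H^1(\Gamma,\fg_{\lambda,\br})$, and write $u=u_0+\sum u_\lambda$ accordingly. By \eqref{Q},
$$Q^\fc(u)=\sum_{\lambda\in\Lambda}q_\lambda(u_\lambda),\qquad\text{where } q_\lambda=Q^\fc|_{W_\lambda}.$$
Let $E_\lambda=\mathrm{span}(\re\lambda,\im\lambda)\subset\fc$. Since $\fg$ has no center, $\sum E_\lambda=\fc$.

\begin{lemma}
\label{root}
The map $q_\lambda$ takes values in $E_\lambda$, and $q_\lambda:W_\lambda\to E_\lambda$ is a submersion away from $0$. The image of $W_\lambda\setminus\{0\}$ is the open half line $\br_{>0}\im\lambda$ if $\lambda\in P$, and is $E_\lambda$ if $\lambda\in\Lambda\setminus P$.
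\end{lemma}

\begin{proof}
Let $t\in\fc$. If $\lambda(t)=0$, then $\ad t$ vanishes on $\fg_{\lambda,\br}$, so $\langle t,q_\lambda\rangle=0$. Otherwise $\ad t$ is invertible there, and the quadratic form $\langle t,q_\lambda\rangle$ is nondegenerate by Poincar\'e duality. It then has no critical point except $0$. This proves the first sentence.

Suppose that $\lambda$ is not pure imaginary. Then $\fg\cap(\fg_\lambda+\fg_{\bar\lambda})$ is a nonzero direct summand of the $\Gamma$-module $\fg_{\lambda,\br}$. It is stable under $\ad\fc$, and isotropic for the Killing form because $\lambda+\bar\lambda\neq0$. Its $H^1$ is a nonzero subspace of $W_\lambda$ on which $q_\lambda$ vanishes.

Suppose that $\lambda$ is pure imaginary. Then $q_\lambda=\kappa\,\im\lambda$, where $\kappa(u)=\int_\Sigma\omega_\lambda(u\smile u)$. Meyer's formula \cite{Me} states that the signature of $\kappa$ is $4T_\lambda$. As $\fg^\Gamma\subset\fg_0$, \eqref{euler} gives $\dim W_\lambda=(2g-2)\dim\fg_{\lambda,\br}$. So $\kappa$ is positive definite if $\lambda\in P$, and indefinite if $\lambda\in\Lambda\setminus P$.

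Thus, for every $\lambda\in\Lambda\setminus P$, $q_\lambda$ vanishes at some nonzero vector. This is a regular zero, and Lemma \ref{onto} applies.
\end{proof}

\subsection{All roots together}

\begin{Prop}
\label{central}
$Q^\fc$ is onto if and only if $\fc$ is balanced. In that case, the regular zeros of $Q^\fc$ are dense in its zero set.
\end{Prop}

\begin{proof}
By Lemma \ref{root}, the image of $Q^\fc$ is the convex cone
$$\sum_{\lambda\in P}\br_{\geq0}\im\lambda+\sum_{\lambda\in\Lambda\setminus P}E_\lambda .$$
This cone is all of $\fc$ if and only if no nonzero $t\in\fc$ satisfies $\im\lambda(t)\geq0$ on $P$ and $\lambda(t)=0$ on $\Lambda\setminus P$. By the supporting hyperplane theorem, that is also what balance means.

Assume that $Q^\fc$ is onto, and pick $v$ with $Q^\fc(v)=-\sum_{\lambda\in P}\im\lambda$. Put $p_\lambda=q_\lambda(v_\lambda)+\im\lambda$ for $\lambda\in P$, and $p_\lambda=q_\lambda(v_\lambda)$ otherwise. Then $\sum p_\lambda=0$. By Lemma \ref{root}, $p_\lambda=q_\lambda(e_\lambda)$ for some nonzero $e_\lambda\in W_\lambda$.

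Now let $u$ be any zero of $Q^\fc$. For small $\eps>0$, there are nonzero vectors $u^\eps_\lambda\in W_\lambda$, tending to $u_\lambda$ as $\eps\to0$, such that
$$q_\lambda(u^\eps_\lambda)=q_\lambda(u_\lambda)+\eps p_\lambda .$$
Indeed, if $u_\lambda\neq0$, then $q_\lambda$ is a submersion at $u_\lambda$, and if $u_\lambda=0$, one takes $\sqrt\eps\,e_\lambda$. The class $u_0+\sum u_\lambda^\eps$ is a zero of $Q^\fc$, at which the differential has image $\sum E_\lambda=\fc$.
\end{proof}

\section{The Levi factor of the centralizer}
\label{levi}

\subsection{Sums of brackets}

\begin{lemma}
\label{brackets}
Let $\fs$ be a real semisimple Lie algebra, let $g\geq2$, and define
$$B:\fs^g\times\fs^g\to\fs,\qquad B(x,y)=\sum_{i=1}^g[x_i,y_i].$$
In each fiber of $B$, the points at which $B$ is a submersion are dense.
\end{lemma}

The image of the differential at $(x,y)$ is $\sum([x_i,\fs]+[y_i,\fs])$. Its orthogonal is the common centralizer of the $x_i$ and the $y_i$. So the task is to make this centralizer trivial without changing $B$.

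\begin{proof}[Proof when $g\geq2\dim\fs$]
Let $e_1,\dots,e_n$ be a basis of $\fs$. Since $g-n\geq n$, the $x_i$ satisfy $n$ independent linear relations $\sum_i c_{ij}x_i=0$, $1\leq j\leq n$. Put $a_i=\sum_jc_{ij}e_j$. The $a_i$ span $\fs$, and
$$B(x,a)=\sum_j\Big[\sum_ic_{ij}x_i,\,e_j\Big]=0 .$$
Hence $B(x,y+\eps a)=B(x,y)$. For all but finitely many $\eps$, the vectors $y_i+\eps a_i$ span $\fs$ too, and so have trivial centralizer.
\end{proof}

This is the only place in the proof of Theorem \ref{main} where a bound stronger than $g\geq 2$ is used. The general case is proved in Section \ref{lowgenus}.

\subsection{Proof of Theorem \ref{main}}

Clearly (1) implies (2). By Corollary \ref{model} and Lemma \ref{onto}, (2) implies (3). If $Q$ is onto, so is $Q^\fc$, hence (3) implies (4) by Proposition \ref{central}.

Assume (4). The orthogonal decomposition $\fg=\fs\oplus\fs^\perp$ is stable under $\Gamma$ and $\ad\fz$. Since $\Gamma$ acts trivially on $\fs$, a symplectic basis of $H^1(\Sigma,\br)$ identifies $H^1(\Gamma,\fs)$ with $\fs^g\times\fs^g$. For $v\in H^1(\Gamma,\fs)$ and $w\in H^1(\Gamma,\fs^\perp)$, \eqref{Q} gives
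$$Q^\fs(v+w)=2B(v)+Q^\fs(w),\qquad Q^\fc(v+w)=Q^\fc(w).$$
Let $v+w$ be a zero of $Q$. By Corollary \ref{model}, we must approximate it by regular zeros.

Lemma \ref{brackets} allows us to assume that $B$ is a submersion at $v$. By Proposition \ref{central}, $w$ is a limit of regular zeros $w_k$ of the restriction of $Q^\fc$ to $H^1(\Gamma,\fs^\perp)$. As $-Q^\fs(w_k)$ tends to $2B(v)$, the implicit function theorem provides $v_k\to v$ with $2B(v_k)=-Q^\fs(w_k)$ for large $k$. Then $Q(v_k+w_k)=0$. The differential of $Q$ at this point is block triangular, and for large $k$ both diagonal blocks are onto. This proves (1). \qed

\section{Arbitrary homomorphisms}
\label{general}

The reductions below are those of Sections 6 and 8 of \cite{KP}, with standard invariant theory in place of the geometry of symmetric spaces.

\subsection{Proof of Theorem \ref{dichotomy}}

If $G$ is connected reductive, it maps by a local isomorphism to $G_{\mathrm{ad}}\times A$, where $G_{\mathrm{ad}}$ and $A$ are the groups of real points of its adjoint group and of its abelianization. The surface relation is preserved and reflected locally, so $\Hom(\Gamma,G)$ is locally homeomorphic to $\Hom(\Gamma,G_{\mathrm{ad}})\times A^{2g}$. Smoothness depends only on the first factor. Thus $\phi$ is flexible, or rigid, exactly when $\Ad\circ\phi$ is, and we may assume that $G$ is semisimple.

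Apply the Hilbert--Mumford theorem over $\br$ (\cite{Bi}, \cite[Corollary 4.3]{Ke}) to the images of the generators of $\Gamma$. It gives a real algebraic one-parameter subgroup $a$ such that
$$\phi_0=\lim_{\tau\to0^+}a(\tau)\,\phi\,a(\tau)^{-1}$$
exists and has a closed orbit under the complexified group. A tuple with closed orbit generates a subgroup with reductive Zariski closure \cite[Theorem 3.6]{R2}. So $\phi_0$ is reductive, and by Theorem \ref{main} it is flexible or rigid. Both properties are open and invariant under conjugation. Hence $\phi$ shares the one that $\phi_0$ has. \qed

\subsection{Proof of Corollary \ref{tube}}

We use the structure theorem for maximal representations.

\begin{thm}[{\cite[Theorem 5]{BIW}, \cite[Theorem 7.1]{BIW2}}]
\label{biw}
The Zariski closure $L$ of a maximal representation of $\Gamma$ in a real symplectic group is reductive, and its symmetric space of noncompact type $Y$ is Hermitian of tube type. The action of $\Gamma$ on $Y$ is maximal, for the complex structure which makes the inclusion of $L$ tight and positive.
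\end{thm}

Let $\phi$ be non flexible. As above, we may assume that $G$ is semisimple, and $\phi_0$ is not flexible either. If the set $P$ attached to $\phi_0$ were empty, its $\fc$ would be balanced. So Theorem \ref{main} provides a root $\lambda$ for which $\rho_\lambda$ is maximal.

The elements $h$ such that $a(\tau)ha(\tau)^{-1}$ converges form an algebraic subgroup, on which the limit is an algebraic homomorphism. This subgroup contains $H$. Therefore $\rho_\lambda$ is the composition of $\phi$ with an algebraic homomorphism $H\to Sp(\fg_{\lambda,\br},\omega_\lambda)$. The image of $H$ is open in the Zariski closure $L$ of $\rho_\lambda(\Gamma)$, so it acts transitively on the space $Y$ of Theorem \ref{biw}.

The last assertion of the corollary follows from Proposition \ref{zariski}. \qed

\begin{rem}
For the trivial homomorphism to a semisimple group, $\fc=0$. So the trivial homomorphism is flexible for all $G$ as above and all $g\geq2$. This contains Theorem 1 of \cite{KP}.
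\end{rem}

\section{Appendix 1: Sums of brackets in low genus}
\label{lowgenus}

We prove Lemma \ref{brackets} for all $g\geq2$. The passage to the centralizer of a semisimple part is modelled on Richardson's study of commuting pairs \cite{R1}. The use of isotropy to bound spaces of nilpotent elements is familiar from the proof of Gerstenhaber's theorem in \cite{MOR}.

Let $U$ be a nonempty open subset of a fiber of $B$. We look for a point of $U$ whose entries have trivial common centralizer. Only one kind of move is needed:
\begin{equation}
\label{move}
(y_1,y_2)\longmapsto(y_1+\eps a,\ y_2+\eps b),\qquad\text{where }[x_1,a]+[x_2,b]=0 .
\end{equation}
For small $\eps$, it does not leave $U$.

\subsection{Making one entry regular semisimple}

For $X\in\fs$, let $\nu(X)$ be the algebraic multiplicity of $0$ as an eigenvalue of $\ad X$. Let $k$ be the least value of $\nu$ on all entries of all points of $U$. The map $B$ and the common centralizer are unchanged when pairs are permuted, or when $(x_i,y_i)$ is replaced with $(y_i,-x_i)$. So we may assume that $\nu(x_1)=k$ for some $(x,y)\in U$.

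The set $\{\nu\geq k\}$ is defined by homogeneous polynomials. If it contains $Y+\eps X$ for all small $\eps$, it therefore contains $X$. Applying this to \eqref{move}, we get
\begin{equation}
\label{nu}
[x_1,a]+[x_2,b]=0\quad\Longrightarrow\quad\nu(a)\geq k\ \text{ and }\ \nu(b)\geq k .
\end{equation}

Let $x_1=\sigma+n$ be the Jordan decomposition, with $\sigma$ semisimple. The centralizer $\fl$ of $\sigma$ is reductive of dimension $k$, and $n$ lies in the semisimple algebra $\fm=[\fl,\fl]$. We have $\fs=\fl\oplus\fl^\perp$, and $\ad x_1$ is invertible on $\fl^\perp$. Consider the subspaces
$$F_1=\{e\in\fm:[n,e]=0\},\qquad F_2=\{e\in\fm:[x_2,e]\in[x_1,\fs]\}.$$
The map $\ad x_2$ sends $\fm$ into $\fm\oplus\fl^\perp$. The subspace $[n,\fm]\oplus\fl^\perp$ has codimension $\dim F_1$ there, and is contained in $[x_1,\fs]$. Hence
\begin{equation}
\label{count}
\dim F_1+\dim F_2\geq\dim\fm .
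\end{equation}

Let $e$ belong to $F_1$ or to $F_2$, and let $\tau\in\br$. Then $x_1+\tau e$ can serve as $a$ in \eqref{nu} in the first case, and as $b$ in the second. So $\nu(x_1+\tau e)\geq k$. For small $\tau$, $\ad(x_1+\tau e)$ preserves $\fl$ and is invertible on $\fl^\perp$, so it must be nilpotent on $\fl$. In particular,
$$\mathrm{trace}_\fm\big(\ad(n+\tau e)^2\big)=0$$
for all small $\tau$. The coefficient of $\tau^2$ shows that $F_1$ and $F_2$ are totally isotropic for the Killing form of $\fm$.

Each of them thus has dimension at most $\frac12\dim\fm$, and \eqref{count} forces equality. So $F_1$ equals its orthogonal in $\fm$, which is $[n,\fm]$. This means that $(\ad n)^2=0$ on $\fm$. If $n$ were nonzero, the Jacobson--Morozov theorem would give $f\in\fm$ with $(\ad n)^2f=-2n$. Therefore $n=0$, and $\fm=F_1=[n,\fm]=0$. We conclude that $x_1$ is semisimple and that its centralizer $\fl$ is a Cartan subalgebra.

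\subsection{Removing the centralizer}

For a root $\alpha$ of $\fl$ in $\fs\otimes\bc$, let $X^\alpha$ denote the component of $X$ in the root space $\fs_\alpha$. The set $\Delta=\{\alpha:x_2^{-\alpha}=0\}$ is stable under complex conjugation. So there is a real $b\in\bigoplus_{\alpha\in\Delta}\fs_\alpha$ with $b^\alpha\neq0$ for all $\alpha\in\Delta$. The $\fl$-component of $[x_2,b]$ is $\sum_{\alpha\in\Delta}[x_2^{-\alpha},b^\alpha]=0$. Hence $[x_2,b]\in\fl^\perp=[x_1,\fs]$, and $b$ can be used in \eqref{move}.

After this move, with $\eps$ small and nonzero, every root $\alpha$ satisfies $x_2^{-\alpha}\neq0$ or $y_2^\alpha\neq0$. An element commuting with $x_1$ lies in $\fl$. If it also commutes with $x_2$ and $y_2$, all roots vanish on it, so it is zero. \qed

\section{Appendix 2: Smoothness and Zariski density}

Kim and Pansu prove the next statement for $g\geq\dim(G)^2$, by bounding the dimension of the set of homomorphisms to proper subgroups. We sharpen that count. See \cite{LL} for related counts in the setting of Fuchsian groups.

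\begin{Prop}
\label{zariski}
Let $G$ be connected reductive and $g\geq2$. The Zariski dense homomorphisms form a dense subset of the set $\mathcal S$ of smooth homomorphisms.
\end{Prop}

\begin{proof}
A Zariski dense homomorphism has $\fg^\Gamma=\fr$, so it is smooth. For the density, we complexify all groups and Lie algebras. The complex homomorphisms with $\fg^\Gamma=\fr$ form a smooth variety $\mathcal S_\bc$ of dimension $d$, with tangent spaces $Z^1(\Gamma,\fg)$, and $\mathcal S$ is a $d$-manifold, open in its real locus. A constructible subset of $\mathcal S_\bc$ of dimension less than $d$ meets $\mathcal S$ in a nowhere dense set. By Baire's theorem, it suffices to cover the homomorphisms which are not Zariski dense by countably many such subsets.

A proper algebraic subgroup is reductive or lies in a proper parabolic subgroup \cite[30.3]{Hu}. There are finitely many conjugacy classes of parabolic subgroups. There are countably many of reductive subgroups, because this holds for the closed subgroups of a compact Lie group \cite[1.7.27]{Pa}. So fix a proper subgroup $H$, reductive or parabolic. Let $X_H$ be the constructible set of those $\psi\in\mathcal S_\bc$ whose image lies in $H$ and, in the parabolic case, in no smaller parabolic subgroup. We must show that the set of conjugates of elements of $X_H$ has dimension less than $d$.

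Suppose not. By generic smoothness, some $\psi\in X_H$ then satisfies $Z^1(\Gamma,\fg)=Z^1(\Gamma,\fh)+B^1(\Gamma,\fg)$. In other words, $H^1(\Gamma,\fh)\to H^1(\Gamma,\fg)$ is onto.

If $H$ is reductive, this is impossible, since $\fh$ has a nonzero invariant complement in $\fg$, whose $H^1$ does not vanish.

If $H$ is parabolic, let $\fu\neq0$ be the Lie algebra of its unipotent radical, and put $\fl=\fh/\fu$. Fix an invariant nondegenerate symmetric form on $\fg$. Its restriction to $\fh$ has kernel $\fu$. So the nondegenerate pairing on $H^1(\Gamma,\fg)$, pulled back to $H^1(\Gamma,\fh)$, factors through $H^1(\Gamma,\fl)$. Comparing ranks gives $\dim H^1(\Gamma,\fg)\leq\dim H^1(\Gamma,\fl)$. As $\dim\fg-\dim\fl=2\dim\fu$, \eqref{euler} turns this into
$$(2g-2)\dim\fu\leq\dim\fl^\Gamma-\dim\fr .$$
By minimality of $H$, the image of $\Gamma$ in the reductive quotient of $H$ lies in no proper parabolic subgroup. The stabilizer of a noncentral element of $\fl$ does lie in one, as its semisimple or its nilpotent part is noncentral. So $\fl^\Gamma$ is the center of $\fl$. The right hand side is then the number of simple roots occurring in $\fu$, which is at most $\dim\fu$. This contradicts $g\geq2$.
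\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} D. Birkes, Orbits of linear algebraic groups. Ann. of Math. \textbf{93} (1971), 459--475.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, Surface group representations with maximal Toledo invariant. Ann. of Math. \textbf{172} (2010), 517--566.

\bibitem{BIW2} M. Burger, A. Iozzi and A. Wienhard, Tight homomorphisms and Hermitian symmetric spaces. Geom. Funct. Anal. \textbf{19} (2009), 678--721.

\bibitem{G} W. Goldman, Representations of fundamental groups of surfaces. In: Geometry and topology, Lecture Notes in Math. \textbf{1167}, Springer (1985), 95--117.

\bibitem{GM} W. Goldman and J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Hu} J. Humphreys, Linear algebraic groups. Graduate Texts in Math. \textbf{21}, Springer (1975).

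\bibitem{JM} D. Johnson and J. Millson, Deformation spaces associated to compact hyperbolic manifolds. In: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser (1987), 48--106.

\bibitem{Ke} G. Kempf, Instability in invariant theory. Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{KP} I. Kim and P. Pansu, Density of Zariski density for surface groups. Duke Math. J. \textbf{163} (2014), 1737--1794; arXiv:1009.2258.

\bibitem{KP2} I. Kim and P. Pansu, Flexibility of surface groups in classical simple Lie groups. J. Eur. Math. Soc. \textbf{17} (2015), 2209--2242.

\bibitem{LL} M. Larsen and A. Lubotzky, Representation varieties of Fuchsian groups. arXiv:1203.3408.

\bibitem{MOR} B. Mathes, M. Omladi\v{c} and H. Radjavi, Linear spaces of nilpotent matrices. Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem{Me} W. Meyer, Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln. Bonn. Math. Schr. \textbf{53} (1972).

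\bibitem{Pa} R. Palais, The classification of $G$-spaces. Mem. Amer. Math. Soc. \textbf{36} (1960).

\bibitem{R1} R. W. Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups. Compositio Math. \textbf{38} (1979), 311--327.

\bibitem{R2} R. W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups. Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem{S} C. Simpson, Higgs bundles and local systems. Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{To} D. Toledo, Representations of surface groups in complex hyperbolic space. J. Differential Geom. \textbf{29} (1989), 125--133.

\end{thebibliography}
\end{document}
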